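\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{{\rm d}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\KL}{{\rm KL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Collisions along lineages:\\ the depth profile of lambda-coalescent trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The depth of a leaf in a coalescent tree is the number of collisions on its way to the root. We find the first-order asymptotics of the largest depth and of the whole depth profile. For every exchangeable coalescent with $n$ leaves these are given, with error $(\log n)^{3/4+o(1)}$, by an entropy problem which involves only the sizes of the collisions. For lambda-coalescents with a logarithmic moment at $1$ we derive a deterministic formula, with no regularity assumption at $0$. The largest depth in the beta$(a,b)$-coalescent is asymptotic to a constant multiple of $\log n$. The constant tends to $e$ as $a\uparrow1$ and to $1$ as $a\downarrow 1$, but for $a=1$, which includes the Bolthausen--Sznitman coalescent, it equals $e^\gamma$, where $\gamma$ is Euler's constant.
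\end{abstract}
\noindent Keywords: Bolthausen--Sznitman coalescent, dust component, lambda-coalescent, number of collisions, profile of a random tree, relative entropy.

\section{Introduction}

Let $\Lambda$ be a finite nonzero measure on $[0,1]$. The lambda-coalescent $\Pi_n$ of Pitman \cite{Pit} and Sagitov \cite{Sag} is the Markov chain on partitions of $\{1,\dots,n\}$, started from singletons, in which any $j$ given clusters out of $m$ present ones collide and merge at rate
\begin{equation}\label{rates}
\lambda_{m,j}=\int_{[0,1]}x^{j-2}(1-x)^{m-j}\Lambda(\diff x),\qquad 2\le j\le m.
\end{equation}
The history of $\Pi_n$ is a rooted tree with $n$ leaves and one inner node for each collision.

Gnedin, Iksanov and Marynych \cite{GIM} obtained limit laws for the absorption time $\tau_n$ and for the total number of collisions in coalescents with a \emph{dust component}, that is, when
\begin{equation}\label{dust}
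\lambda_{1,1}:=\int_{[0,1]}x^{-1}\Lambda(\diff x)<\infty .
\end{equation}
These two functionals, the total branch length and the counts of collisions by size have been studied extensively, with and without dust; see \cite{DK,survey,GIMM,KW}. All of them are read off from the process counting the clusters. They do not tell how the collisions are stacked on one another in the tree.

Here we count collisions along lineages. The \emph{depth} of a leaf is the number of collisions which involve the cluster containing it. Let $H^+_{n,k}$ be the $k$th largest and $H^-_{n,k}$ the $k$th smallest of the $n$ depths. Together these variables describe the profile of the tree, and $H_n:=H^+_{n,1}$ is its height in the graph distance. Unlike $\tau_n$, the depths are not affected by a change of the time scale.

For Kingman's coalescent, $\Lambda=\delta_0$, the answer is classical, because the tree has the shape of a random binary search tree. Devroye \cite{Dev1,Dev2} showed that the extreme depths are asymptotic to $4.311\ldots\log n$ and $0.373\ldots\log n$, and the profile is described in \cite{CDJ}. There are analogous results for recursive trees \cite{Dev2,Pittel} and, under a moment-type condition on the weights, for weighted recursive trees \cite{PS,Sen}. In these cases the leading constant is the one predicted by the expected number of vertices at a given depth. We are not aware of corresponding results for coalescents with multiple collisions.

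Multiple collisions bring in a new obstruction. A collision which takes a fraction $p$ of the clusters raises the depth of many leaves, but it also turns their lineages into a single lineage. The whole tree has only $O(p^{-1}\log n)$ collisions of this or a larger relative size. After passing through one of them, a lineage therefore cannot do anything which has probability much smaller than $p$. We prove that this is the only obstruction.

The precise statement is Theorem \ref{main}. It expresses $H^\pm_{n,k}$ through a constrained entropy problem, uniformly over all possible sequences of collision sizes. Thus it applies to every $\Lambda$, to coalescents with simultaneous collisions \cite{Sch}, and to genealogies in Cannings models. For lambda-coalescents we then remove the randomness from the entropy problem. Theorem \ref{thmdust} covers all coalescents with dust. Theorem \ref{thmnodust} covers all coalescents without dust for which
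\begin{equation}\label{logmom}
\int_{[0,1]}|\log(1-x)|\,\Lambda(\diff x)<\infty .
\end{equation}
The results are of first order, and we do not study the fluctuations of $H_n$.

Several ingredients come from earlier work. Writing a depth as a sum of independent indicators is a standard device, used for Kingman's coalescent in \cite{AE} and for weighted recursive trees in \cite{Sen}. Conditioning on the collision sizes leads to a version of the trees with prescribed degrees and heights of Blanc-Renaudie and Kammerer \cite{BK}, who obtained scaling limits with distance measured in generations. Entropy constraints imposed at every intermediate level are familiar from time-inhomogeneous branching random walks \cite{FZ,Mal}. The additional feature here is that the entropy still to be spent dictates which nodes a lineage may use.

For the beta measures $\Lambda(\diff x)=c\,x^{a-1}(1-x)^{b-1}\diff x$, with $a,b,c>0$, the ratio $H_n/\log n$ converges in probability to the following constants.
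\begin{itemize}
\item[(i)] Case $0<a<1$. With $\alpha=2-a$, the limit is the root $d>\alpha$ of $d\log(d/\alpha)-d+\alpha=1$. It decreases from $4.311\ldots$ to $e$ as $a$ increases.
\item[(ii)] Case $a=1$. The limit is $e^\gamma=1.781\ldots$ for every $b$, in particular for the Bolthausen--Sznitman coalescent. A typical leaf has depth about $\log n$, so the usual first-moment bound only gives the constant $e$.
\item[(iii)] Case $a>1$. The limit is
$$\int_0^1x^{a-2}(1-x)^{b-1}\diff x\Big/\int_0^1|\log(1-x)|\,x^{a-3}(1-x)^{b-1}\diff x ,$$
which is less than $1$ and tends to $1$ as $a\downarrow1$. To first order, the deepest leaf is no deeper than a typical one.
\end{itemize}
The profile is explicit in all three cases.

\section{The tree with given collision sizes}

Throughout, $L=\log n$. A \emph{scheme} consists of integers $n=N_0>N_1>\dots>N_X=1$, disjoint finite sets $W_1,\dots,W_X$ of \emph{collisions}, and sizes $j_w\ge2$ such that
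$$\sum_{w\in W_i}j_w\le N_{i-1},\qquad \sum_{w\in W_i}(j_w-1)=N_{i-1}-N_i .$$
A scheme generates a random tree. At step $i$, disjoint groups of sizes $j_w$, $w\in W_i$, are drawn uniformly from the $N_{i-1}$ clusters, and each group is merged. The transition rates of an exchangeable coalescent depend only on the number of clusters and the sizes of the groups. Hence its tree, conditionally on these numbers and sizes, is generated by a scheme. In this section and the next, the scheme is fixed.

For $w\in W_i$ put
$$p_w=\frac{j_w}{N_{i-1}},\quad s_w=\log\frac1{p_w}\in[0,L],\quad p_i=\sum_{w\in W_i}p_w,\quad \Delta_i=\log\frac{N_{i-1}}{N_i}.$$
Since $j_w\le2(j_w-1)$,
\begin{equation}\label{mass}
p_i\le2\Delta_i,\qquad \sum_{i=1}^Xp_i\le2L .
\end{equation}
Let $P_i$ be the distribution on $W_i\cup\{*\}$ with $P_i(w)=p_w$. The \emph{itinerary} of a cluster lists, for each later step, the collision in which its lineage takes part, or $*$ if there is none. We write $w\in\omega$ if the collision $w$ occurs in the itinerary $\omega$.

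\begin{lemma}\label{itin}
Let $J$ be an interval of steps, and $P=\bigotimes_{i\in J}P_i$. Condition on the steps before $J$, and choose two distinct clusters present at the start of $J$.
\begin{itemize}
\item[\rm(a)] The itinerary of each over $J$ has law $P$.
\item[\rm(b)] The probability that the first has itinerary $\omega$ and merges with the second during $J$ is at most $P(\omega)\sum_{w\in\omega}p_w$.
\item[\rm(c)] If $\omega,\omega'$ have no common collision, then the two clusters have these itineraries with probability at most $P(\omega)P(\omega')\prod_{w\in\omega\cup\omega'}(1+p_w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the uniform choice of the groups. Consider a step which starts with $N$ clusters, the two lineages being still distinct. Both enter $w$ with probability $j_w(j_w-1)/(N(N-1))\le p_w^2$. Summing over the collision at which they first meet gives (b). Both have outcome $*$ with probability at most $P_i(*)^2$. They have outcomes $w\in W_i$ and $w'\ne w$ with probability $P_i(w)P_i(w')N/(N-1)$, and $N/(N-1)\le1+2/N\le1+p_w$. This gives (c).
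\end{proof}

By (a) and \eqref{mass}, for $\theta\ge0$,
\begin{equation}\label{tail}
\mmp(H_n\ge y)\le n\exp\{-\theta y+2(e^\theta-1)L\}.
\end{equation}
In particular $\mmp(H_n\ge5L)\le n^{-1/2}$. Optimising over $\theta$ shows that no exchangeable coalescent can exceed Devroye's constant $4.311\ldots$.

We now introduce the entropy problem. A \emph{strategy} is a sequence $Q=(Q_i)$ of distributions on the sets $W_i\cup\{*\}$, with $Q_i\ll P_i$. Its \emph{reward} and its \emph{remaining costs} are
$$R(Q)=\sum_{i=1}^XQ_i(W_i),\qquad C_i=\sum_{l=i}^X\KL(Q_l|P_l),$$
where $\KL$ is the relative entropy. For $\beta\in[0,L]$ and $z\ge0$ we call $Q$ \emph{$\beta$-admissible with slack $z$} if
\begin{equation}\label{adm}
C_1\le\beta+z,\qquad C_i\le s_w+z\quad\text{whenever }w\in W_i\text{ and }Q_i(w)>0.
\end{equation}
For $z=0$ we simply say \emph{$\beta$-admissible}. The strategy $(P_i)$ always qualifies. Set
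\begin{equation}\label{hdef}
h^+(\beta)=\sup R(Q),\qquad h^-(\beta)=\inf R(Q),
\end{equation}
where $Q$ ranges over the $\beta$-admissible strategies. The second condition in \eqref{adm} is the obstruction described in the Introduction.

The entropy inequality gives, for $\theta\in\mr$,
\begin{equation}\label{ent}
\theta\,Q_i(W_i)\le\KL(Q_i|P_i)+(e^\theta-1)p_i .
\end{equation}
Taking $\theta=1$, we see that $R(Q)\le5L$ if $C_1\le L$. If a set $J$ of steps has total cost at most $z\in(0,L]$, then the choice $\theta=\pm\sqrt{z/L}$ and the bound $e^\theta-1-\theta\le\theta^2$ yield
\begin{equation}\label{cheap}
\Big|\sum_{i\in J}\big(Q_i(W_i)-p_i\big)\Big|\le3\sqrt{zL}.
\end{equation}
This allows us to remove slack, or to create a margin, with a small change of the reward.

\begin{lemma}\label{trim}
For every strategy $Q$ and $z\in(0,L]$ there is a step $i^*$ such that the strategy $Q'$, equal to $Q_i$ for $i<i^*$ and to $P_i$ for $i\ge i^*$, satisfies
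$$C'_i\le C_i-z\quad(i<i^*),\qquad |R(Q')-R(Q)|\le1+3\sqrt{zL}.$$
If $Q$ is $\beta$-admissible with slack $z$, then $Q'$ is $\beta$-admissible.
\end{lemma}
\begin{proof}
Let $i^*$ be the last step with $C_i\ge z$, or $i^*=1$ if there is none. Then $C_i'=C_i-C_{i^*}$ for $i<i^*$, and $C_i'=0$ for $i\ge i^*$. Step $i^*$ changes the reward by at most $1$, and \eqref{cheap} applies to the later steps.
\end{proof}

\section{A variational formula for the depths}

In this section
$$1\le k\le n/2,\qquad\beta=\log(n/k),\qquad\delta=L^{1/2}\log L .$$
All estimates hold for $n$ exceeding an absolute constant, uniformly in $k$ and in the scheme. We first extract a strategy from an actual lineage. The lineage will be cut at some of its own collisions. There are up to $n$ candidates for each cut, but their total probability is only of order $L$, which makes a union bound possible.

\begin{lemma}\label{upper}
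With probability at least $1-e^{-\delta/5}$, every leaf, with at most $k-1$ exceptions, has depth within $7\sqrt{\delta L}$ of the reward of some $\beta$-admissible strategy.
\end{lemma}
\begin{proof}
For $w\in W_i$ let
$$B_w=\{*\}\cup\{w'\in W_i:p_{w'}\le p_w\},\qquad\pi_w=P_i(B_w),\qquad\hat p_w=p_w/\pi_w\le1.$$
(Without simultaneous collisions, $\pi_w=1$.) A step with $p_i\le1/2$ contributes at most $2p_i$ to $\sum_w\hat p_w$. There are at most $4L$ other steps. Each contributes at most $1+L$, as is seen by ordering its collisions by size and bounding $\pi_w$ from below by the corresponding partial sum of the $p_w$'s. Hence
\begin{equation}\label{phat}
\sum_w\hat p_w\le5L^2 .
\end{equation}

\emph{Templates.} Put $K=\lfloor3L/\delta\rfloor$. A template starting after step $i_0\ge0$ consists of collisions $w_1,\dots,w_r$, called marks, at steps $i_0<i_1<\dots<i_r$, where $1\le r\le K$, and of integers $d_l\in[0,5L]$ and $t_l\in[0,L]$ for $l\le r$. The $l$th gap is the set of steps strictly between $i_{l-1}$ and $i_l$. Let $E_l$ be the event that an itinerary has exactly $d_l$ collisions in this gap, all with $s_w\ge t_l$. The cost of the gap is $-\log P(E_l)$, the cost of a mark $w$ is $-\log\pi_w$, and the cost of the template is the sum of all these costs. An itinerary \emph{fits} the template if it contains the marks and belongs to each $E_l$.

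By Lemma \ref{itin}(a), a cluster determined by the first $i_0$ steps fits a template of cost $y$ with probability $e^{-y}\prod_l\hat p_{w_l}$. By \eqref{phat}, it fits some template of cost exceeding $y$ with probability at most
$$e^{-y}\sum_{r=1}^K\big(5L^2(5L+1)(L+1)\big)^r\le e^{-y}L^{5K}\le e^{-y+\delta/2}.$$
Together with \eqref{tail}, \eqref{phat} and Markov's inequality, this shows that with probability at least $1-e^{-\delta/5}$ the following hold.
\begin{itemize}
\item[(G1)] $H_n\le5L$.
\item[(G2)] For every $w$, the cluster created by $w$ fits no template which starts after the step of $w$ and costs more than $\log(1/\hat p_w)+\delta$.
\item[(G3)] Fewer than $k$ leaves fit a template which starts after step $0$ and costs more than $\beta+\delta$.
\end{itemize}

\emph{Choice of marks.} Assume (G1)--(G3), and take a leaf which is not among the exceptions in (G3). Let $D$ be its depth. Any choice of at most $K$ marks on its lineage defines a template which it fits: we let $d_l$ be the actual number of collisions in the gap, and $t_l$ the integer part of their smallest $s_w$, with $t_l=0$ if there are none.

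Starting at the leaf, mark the first collision for which the resulting gap costs more than $\delta$. Continue in the same way from there, and mark the root when no such collision remains. All gaps but the last cost more than $\delta$. There are at most $\lfloor L/\delta\rfloor+2$ marks, since otherwise the first $\lfloor L/\delta\rfloor+2$ of them would form a template of cost greater than $L+\delta\ge\beta+\delta$. Next, for each gap in which the lineage has a collision, mark also the last such collision. There are still at most $K$ marks. By the minimality of the first choice, every gap now either has $d_l=0$ or costs at most $\delta$.

\emph{The strategy.} At the step of a mark $w$ put $Q_i=P_i(\,\cdot\,|B_w)$. In the $l$th gap let the $Q_i$ be the marginals of $P(\,\cdot\,|E_l)$. The relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Thus $Q$ spends on each mark and each gap no more than its cost in the template. It follows that $C_1\le\beta+\delta$. Also $|R(Q)-D|\le K$, because the reward of the $l$th gap is exactly $d_l$.

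If $i$ is the step of a mark $w$, then (G2), applied to the rest of the template, gives
$$C_i\le\log(1/\pi_w)+\log(1/\hat p_w)+\delta=s_w+\delta,$$
and all collisions $w'$ with $Q_i(w')>0$ have $s_{w'}\ge s_w$.

In a gap with $d_l=0$ no collision has positive probability under $Q$. In a gap with $d_l>0$, let $v$ be a collision of the lineage in this gap for which $s_v$ is smallest. Apply (G2) to the cluster created by $v$ and the marks $w_l,\dots,w_r$. This gives
$$C_{i_l}\le\log(1/\hat p_v)+\delta\le s_v+\delta\le t_l+1+\delta.$$
The gap itself costs at most $\delta$, so $C_i\le t_l+3\delta$ at each of its steps. All collisions $w'$ with $Q_i(w')>0$ at these steps have $s_{w'}\ge t_l$.

Hence $Q$ is $\beta$-admissible with slack $3\delta$. Lemma \ref{trim} completes the proof, since $K+1+3\sqrt{3\delta L}\le7\sqrt{\delta L}$.
\end{proof}

For the converse we follow a population of lineages which is large enough to pay the remaining cost, yet so small that its members rarely meet in the collisions used by the strategy.

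\begin{lemma}\label{lower}
Let $Q$ be $\beta$-admissible. With probability at least $1-e^{-\delta/5}$, at least $k$ leaves have depth within $7\sqrt{\delta L}$ of $R(Q)$.
\end{lemma}
\begin{proof}
We shall use Bernstein's inequality: if $Y$ is a sum of independent indicators with mean $A$, then
\begin{equation}\label{bern}
\mmp\big(|Y-A|>\sqrt{2Ay}+y\big)\le2e^{-y},\qquad y>0.
\end{equation}

Apply Lemma \ref{trim} with $z=\delta$, and denote the new strategy again by $Q$. The reward has changed by at most $1+3\sqrt{\delta L}$. Now $C_i\le s_w-\delta$ whenever $i<i^*$ and $Q_i(w)>0$. Suppose first that $i^*>1$, so that also $C_1\le\beta-\delta$.

Split the steps before $i^*$ into consecutive intervals $J_1,\dots,J_r$, closing an interval as soon as its cost exceeds $\delta/4$. Then $r\le4L/\delta+1$, so $5(r+1)\le\delta/4$. Let $g_l$ be the remaining cost at the first step of $J_l$, let $g_{r+1}=0$, and put
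$$M_l=\big\lceil\exp(g_l+\delta/2-5l)\big\rceil\ge e^{\delta/4},\qquad y_l=\exp(-g_l-3\delta/4).$$
For $i\in J_l$ we have $C_i\ge g_l-\delta/4$. Hence $p_w\le y_l$ for every collision $w$ with $Q_i(w)>0$.

\emph{One interval.} Let $A_l\le5L$ be the reward of $J_l$, and $\widetilde Q=\bigotimes_{i\in J_l}Q_i$. Let $E$ be the set of itineraries in the support of $\widetilde Q$ whose number of collisions differs from $A_l$ by at most $\sqrt{2A_l\log L}+\log L$. These itineraries have at most $6L$ collisions, and $\widetilde Q(E)\ge1-2/L$ by \eqref{bern}. Put $q=P(E)$. The relative entropy does not increase when we retain only the indicator of $E$, so
$$g_l-g_{l+1}=\KL(\widetilde Q|P)\ge\widetilde Q(E)\log(1/q)-\log2 .$$
As $g_l\le L$, we get $\log(1/q)\le g_l-g_{l+1}+3$, and therefore $M_lq\ge2M_{l+1}$.

Suppose that $M_l$ distinct clusters are tagged at the start of $J_l$, and condition on the past. Let $Z$ count the tagged clusters which have their itinerary in $E$ and merge with no other tagged cluster during $J_l$. Put $\eta=6LM_ly_l\le12Le^{-\delta/4}$. By Lemma \ref{itin},
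$$(1-\eta)M_lq\le\me Z\le M_lq,$$
$$\me Z(Z-1)\le(1+y_l)^{12L}(M_lq)^2\le(1+\eta)(M_lq)^2 .$$
Hence $\me(Z-M_lq)^2\le M_lq+3\eta(M_lq)^2$, and
$$\mmp(Z<M_{l+1})\le\frac4{M_lq}+12\eta=O(Le^{-\delta/4}).$$
If $Z\ge M_{l+1}$, we keep $M_{l+1}$ of these clusters tagged for the next interval.

\emph{Conclusion.} Start with a group of $M_1$ tagged leaves. Outside an event of probability $O(L^2e^{-\delta/4})$, some cluster is still tagged after $J_r$. Follow one such cluster to the root, and apply \eqref{bern} with $y=\delta$ to its collisions from step $i^*$ on. Outside a further event of probability $2e^{-\delta}$, we obtain a leaf of the group whose depth differs from $R(Q)$ by at most
$$\sum_{l=1}^r\big(\sqrt{2A_l\log L}+\log L\big)+2\sqrt{\delta L}+\delta\le3\sqrt{\delta L}.$$
Here the sum is $O(L^{3/4})$ by the Cauchy--Schwarz inequality and $\sum A_l\le5L$.

Since $M_1\le2(n/k)e^{-\delta/2}$, there are $2k$ disjoint groups of $M_1$ leaves. If $i^*=1$, we take instead $2k$ groups of one leaf each, and only the last application of \eqref{bern} is needed. By Markov's inequality, more than $k$ of the groups fail with probability $O(L^2e^{-\delta/4})$.
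\end{proof}

Combining the two lemmas, with strategies whose rewards are within $1$ of $h^\pm(\beta)$, we arrive at the main result.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that for every $n\ge n_0$, every scheme with $n$ leaves and every $1\le k\le n/2$, the two inequalities
$$\Big|H^\pm_{n,k}-h^\pm\Big(\log\frac nk\Big)\Big|\le8(\log n)^{3/4}(\log\log n)^{1/2}$$
hold with probability at least $1-\exp(-\sqrt{\log n})$.
\end{thm}

For an exchangeable coalescent the theorem holds conditionally on the sizes of the collisions, and $h^\pm$ are functions of these sizes.

\section{The depths in lambda-coalescents}

\subsection{Preliminaries}

From now on the tree is that of $\Pi_n$, and $k=k_n$ satisfies
\begin{equation}\label{rank}
1\le k_n\le n/2,\qquad\frac{\log(n/k_n)}{\log n}\to\xi\in[0,1].
\end{equation}
We keep the notation $\beta=\log(n/k_n)$. The extreme depths correspond to $\xi=1$. Each step now consists of one collision, of size $j_i$, so $p_i=j_i/N_{i-1}$; we put $s_i=\log(1/p_i)$. Let $N(t)$ be the number of clusters at time $t$, and let $\varphi_{m,j}=\binom mj\lambda_{m,j}$. Integrands are extended to $x=0$ by continuity.

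We shall use the law of large numbers of Kersting and Wakolbinger \cite[Theorem 1]{KW}: for every $\Lambda$,
\begin{equation}\label{KWlln}
\frac{\tau_n}{L}\to\frac1{\tt m}\ \text{ in probability},\qquad{\tt m}:=\int_{[0,1]}\frac{|\log(1-x)|}{x^2}\Lambda(\diff x)\in(0,\infty].
\end{equation}
Let $F(m,j)$ be a function which may depend on $n$ but is bounded uniformly in $n$, and let $T_i$ be the time of the $i$th collision. Then
\begin{equation}\label{comp}
\sup_{t\ge0}\Big|\sum_{i:T_i\le t}p_iF(N_{i-1},j_i)-\int_0^t\sum_j\frac{j\,\varphi_{N(r),j}}{N(r)}F(N(r),j)\,\diff r\Big|=O_P(\sqrt L).
\end{equation}
Indeed, the difference is a martingale with quadratic variation $O(L)$ by \eqref{mass}, and Doob's inequality applies.

A given cluster among $m$ collides at rate
$$\rho(m)=\sum_{j=2}^m\frac jm\varphi_{m,j}=\int_{[0,1]}\frac{1-(1-x)^{m-1}}x\Lambda(\diff x).$$
Let $\rho(m,y)$ be the part of this sum with $j/m>y$.

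\begin{lemma}\label{sizes}
For integers $2\le q\le m$ and $0<y<1$,
$$\rho(q)-qy\,\rho(m)\le\rho(m,y)\le\frac{\rho(q)}{1-e^{-(q-1)y/2}}.$$
\end{lemma}
\begin{proof}
By the consistency of the coalescent under restriction, $\rho(q)=\sum_j(j/m)\varphi_{m,j}\chi_j$, where $\chi_j$ is the probability that a uniform sample of $j-1$ out of $m-1$ clusters meets a given set of $q-1$ clusters. Since $j/(2m)\le(j-1)/(m-1)\le j/m$, we have $1-e^{-(q-1)j/(2m)}\le\chi_j\le\min(1,qj/m)$. Both bounds follow.
\end{proof}

\subsection{Coalescents with dust}

\begin{thm}\label{thmdust}
Suppose \eqref{dust} and \eqref{rank} hold, and let $d=\lambda_{1,1}/{\tt m}\in[0,1)$. Then, in probability,
$$\frac{H^+_{n,k_n}}{\log n}\to d,\qquad\frac{H^-_{n,k_n}}{\log n}\to(1-\xi)d .$$
\end{thm}
\begin{proof}
We first show that
\begin{equation}\label{dustmass}
\max_{0\le i\le X}\Big|\sum_{l>i}p_l-d\log N_i\Big|=o_P(L).
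\end{equation}
We have $\rho(m)\uparrow\lambda_{1,1}$, and for fixed $q$ the time spent in the states $2,\dots,q$ is bounded in probability. So \eqref{KWlln} and \eqref{comp} give $\sum_{l>i}p_l=\lambda_{1,1}(\tau_n-T_i)+o_P(L)$ uniformly in $i$, where $T_0=0$. This settles the case ${\tt m}=\infty$.

For ${\tt m}<\infty$ it remains to see that $\log N(t)=(L-{\tt m}t)^++o_P(L)$ uniformly in $t$. By monotonicity it suffices to consider $t=cL$ with $0<c<1/{\tt m}$. The dust has frequency $e^{-S_t}$, where $S$ is a subordinator with $\me S_1={\tt m}$, and given $S$ the number of leaves in the dust is binomial with parameters $n$ and $e^{-S_t}$ (see \cite{Pit} and \cite[Section 3]{GIM}). This gives the lower bound. Suppose that, along a subsequence, $\log N(cL)>(1-{\tt m}c+\eps)L$ with probability bounded away from $0$. By the Markov property and \eqref{KWlln}, the same would be true of the event $\tau_n>(1+\eps/2)L/{\tt m}$, contrary to \eqref{KWlln}. Thus \eqref{dustmass} holds.

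Fix $\eps\in(0,1)$ and call step $i$ small if $p_i\le n^{-\eps}$. A small step requires at least $2n^\eps$ clusters. Lemma \ref{sizes} with $q=\lceil n^{\eps/2}\rceil$ therefore shows that $\rho(m)-\rho(m,n^{-\eps})\to0$ uniformly in $m$. By \eqref{KWlln} and \eqref{comp},
\begin{equation}\label{small}
\sum_{i\ {\rm small}}p_i=o_P(L).
\end{equation}
The cost of avoiding the collision at a step $i<X$ is
\begin{equation}\label{avoid}
-\log(1-p_i)=\Delta_i+\log\frac{N_i}{N_i-1},
\end{equation}
and it is at most $2p_i$ if the step is small.

Let $Q$ be $\beta$-admissible, and let $1,\dots,r$ be the steps with $C_i>\eps L$. Among them only small steps can have $Q_i(W_i)>0$. Their total reward is $o_P(L)$, uniformly in $Q$, by \eqref{small} and by \eqref{ent} with $\theta$ large. The other steps up to $r$ cost at least $\Delta_i$ each, so $L-\log N_r\le\beta+o_P(L)$. By \eqref{cheap} and \eqref{dustmass}, applied to the steps after $r$,
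$$(1-\xi)d-3\sqrt\eps-o_P(1)\le R(Q)/L\le d+3\sqrt\eps+o_P(1).$$

The strategy $(P_i)$ has reward $dL+o_P(L)$. To approach the lower bound, let $r\ge0$ be the last index with $L-\log N_r\le(\beta-2\eps L)^+$. Put $Q_i(*)=1$ for $i\le r$ and $Q_i=P_i$ for $i>r$. If $r\ge1$, then $N_r\ge n^{2\eps}$. Since at most $2Ln^\eps$ steps are not small, \eqref{small} and \eqref{avoid} then bound the total cost by $\beta-2\eps L+o_P(L)$. Hence $Q$ is $\beta$-admissible with probability tending to $1$. Its reward is at most
$$1+d\log N_{r+1}+o_P(L)\le d(L-\beta+2\eps L)+o_P(L).$$
Let $\eps\to0$ and apply Theorem \ref{main}.
\end{proof}

\noindent\textbf{Example: beta$(a,b)$-coalescents with $a>1$.} The theorem gives item (iii) of the Introduction. For instance, if $a=2$ and $b=1$, then $H_n/\log n\to6/\pi^2$.

\subsection{Coalescents without dust}

Assume now that \eqref{dust} fails and \eqref{logmom} holds. Then ${\tt m}=\infty$, so $\tau_n=o_P(L)$. As in \cite{BBL,BLG}, let
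$$\psi(q)=\int_{[0,1]}(e^{-qx}-1+qx)\,x^{-2}\Lambda(\diff x).$$
We have $\psi(0)=\psi'(0)=0$ and $\psi'(\infty)=\infty$, and $\psi''$ is positive and nonincreasing. Therefore
\begin{equation}\label{psi}
\psi(q)\le q\psi'(q)\le2\psi(q),\qquad q\psi''(q)\le\psi'(q).
\end{equation}
The bounds $0\le e^{-mx}-(1-x)^m\le mx^2e^{-(m-1)x}/2$ show that, uniformly in $m\ge2$,
\begin{equation}\label{psirates}
\rho(m)=\psi'(m)+O(1),\qquad\sum_j\frac{j-1}m\varphi_{m,j}=\frac{\psi(m)}m+O(1).
\end{equation}

We describe a collision by a point $(u,s)$ of the triangle ${\cal T}=\{0\le s\le u\le1\}$, meaning that there are $n^u$ clusters and a fraction $n^{-s}$ of them merge. Let $I(z)=z\log z-z+1$. For a finite measure $\mu$ on $\cal T$ and a measurable function $f\ge0$, define the cost function
$$C(v)=\int_{\{u\le v\}}I(f)\,\diff\mu,\qquad0\le v\le1 .$$
Call $f$ \emph{$\xi$-admissible for $\mu$} if $C(1)\le\xi$, and $C(u)\le s$ for $\mu$-almost all $(u,s)$ with $f(u,s)>0$. The analogues of \eqref{hdef} are
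$$V^+(\mu,\xi)=\sup_f\int f\,\diff\mu,\qquad V^-(\mu,\xi)=\inf_f\int f\,\diff\mu,$$
where $f$ ranges over the $\xi$-admissible functions.

Let $\mu_n$ be the image of the measure
\begin{equation}\label{mun}
\frac1{\log n}\,\frac{\psi''(r)}{\psi(q)}\,\diff r\,\diff q,\qquad1\le r\le q\le n,
\end{equation}
under $(q,r)\mapsto(\log q/L,\log r/L)$. Its $u$-marginal has density at most $2$. Put $t_n(v)=\int_{n^v}^n\diff q/\psi(q)$. Since $\psi(q)/q\to\infty$, we have $t_n(v)=o(L)$. Consequently, for $0<z<v<1$,
\begin{equation}\label{munsets}
\begin{aligned}
L\mu_n\{u>v\}&=\log\frac{\psi(n)}{\psi(n^v)}+o(L),\\
L\mu_n\{u>v,\ s<z\}&=\psi'(n^z)\,t_n(v)+o(L).
\end{aligned}
\end{equation}
We compare $\mu_n$ with the random measure $\hat\mu_n$ which has mass $p_i/L$ at the point $(\log N_{i-1}/L,\,s_i/L)$, for $1\le i\le X$. The argument is of the type used for laws of large numbers in \cite{BBL,DK}.

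\begin{lemma}\label{lln}
\begin{itemize}
\item[\rm(a)] $\Theta_n:=\sum_ip_i^2(1+\Delta_i)=o_P(L)$, and $\max_i\Delta_i\le1+4\Theta_n$.
\item[\rm(b)] If $\mu_n\to\mu$ weakly along a subsequence, then $\hat\mu_n\to\mu$ weakly in probability along this subsequence.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $(j/m)^2\le2j(j-1)/(m(m-1))$. So in state $m$ the sum grows at mean rate at most
$$2\int_{[0,1]}\me\Big(1+\log\frac m{1+Y_x}\Big)\Lambda(\diff x),$$
where $Y_x$ is binomial with parameters $m-2$ and $1-x$. Since $\me(1+Y_x)^{-1}\le((m-1)(1-x))^{-1}$, Jensen's inequality and \eqref{logmom} bound this rate uniformly in $m$. As $\tau_n=o_P(L)$, we get $\Theta_n=o_P(L)$. By considering separately whether or not $(j_i-1)/N_{i-1}$ exceeds $1/2$, we also obtain
\begin{equation}\label{errors}
0\le\Delta_i-\frac{j_i-1}{N_{i-1}}\le4p_i^2(1+\Delta_i),\qquad\Delta_i\min(\Delta_i,1)\le4p_i^2(1+\Delta_i).
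\end{equation}
The second inequality gives the bound on $\max_i\Delta_i$.

(b) Fix $v\in(0,1)$, and let $\sigma$ be the first time at which $N(t)\le n^v$. Let $F=F_n$ be bounded and Lipschitz on $[vL,L]$, uniformly in $n$. By \eqref{psirates}, \eqref{comp} and \eqref{errors},
\begin{align*}
\int_0^\sigma\frac{\psi(N(t))}{N(t)}F(\log N(t))\,\diff t
&=\sum_{i:N_{i-1}>n^v}\Delta_iF(\log N_{i-1})+o_P(L)\\
&=\int_{vL}^LF(y)\,\diff y+o_P(L).
\end{align*}
By \eqref{psi}, this applies to $F(y)=e^y\psi'(e^y)/\psi(e^y)$ and to $F(y)=e^y\psi'(n^v)/\psi(e^y)$. We obtain
\begin{equation}\label{occ}
\int_0^\sigma\rho(N(t))\,\diff t=\log\frac{\psi(n)}{\psi(n^v)}+o_P(L),\qquad\psi'(n^v)\,|\sigma-t_n(v)|=o_P(L),
\end{equation}
and $\psi'(n^v)t_n(v)\le2L$. The first relation, \eqref{comp} and \eqref{munsets} show that $\hat\mu_n\{u>v\}=\mu_n\{u>v\}+o_P(1)$.

For $0<z<v$, another application of \eqref{comp} gives
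$$L\hat\mu_n\{u>v,\ s<z\}=\int_0^\sigma\rho(N(t),n^{-z})\,\diff t+o_P(L).$$
Take $0<\eps<\min(z,v-z)$, and use Lemma \ref{sizes} with $q=\lceil n^{z-\eps}\rceil$ and with $q=\lfloor n^{z+\eps}\rfloor$. The integral lies between $\psi'(n^{z-\eps})\sigma-o_P(L)$ and $\psi'(n^{z+\eps})\sigma+o_P(L)$. By \eqref{occ} and \eqref{munsets}, the mass $\hat\mu_n\{u>v,s<z\}$ lies between $\mu_n\{u>v,s<z-\eps\}$ and $\mu_n\{u>v,s<z+\eps\}$, up to $o_P(1)$.

Thus the $\hat\mu_n$-masses of the sets $\{u>v\}$ and $\{u>v,s<z\}$ converge in probability to their $\mu$-masses, provided $z<v$ and $\mu\{s=z\}=0$. Moreover, $\hat\mu_n\{u\le v\}\le2v$ by \eqref{mass}. Differences of the sets above partition $\{u>v\}$ into pieces of arbitrarily small diameter, and (b) follows.
\end{proof}

\begin{thm}\label{thmnodust}
Suppose the coalescent has no dust, and \eqref{logmom} and \eqref{rank} hold. Then, with $\mu_n$ defined by \eqref{mun},
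$$\frac{H^\pm_{n,k_n}}{\log n}-V^\pm(\mu_n,\xi)\to0\quad\text{in probability}.$$
\end{thm}
\begin{proof}
Realise all $\Pi_n$ on one probability space. By compactness and Lemma \ref{lln}, every subsequence has a further subsequence along which $\mu_n\to\mu$ and, almost surely, $\hat\mu_n\to\mu$ and $\Theta_n/L\to0$. The $u$-marginal of $\mu$ has no atoms, so $V^\pm(\mu_n,\xi)\to V^\pm(\mu,\xi)$ by Lemma \ref{cont} in the Appendix. In view of Theorem \ref{main}, it is enough to prove that $h^\pm(\beta)/L\to V^\pm(\mu,\xi)$ along such a subsequence.

Write a strategy as $Q_i(W_i)=f_ip_i$, and regard $(f_i)$ as a function $f$ on the atoms of $\hat\mu_n$. Then $R(Q)=L\int f\,\diff\hat\mu_n$. We have $f_X=1$, and for $i<X$
\begin{equation}\label{split}
\KL(Q_i|P_i)=p_iI(f_i)+(1-p_i)\,I\Big(\frac{1-f_ip_i}{1-p_i}\Big).
\end{equation}
Since $I\ge0$, a $\beta$-admissible strategy gives a function which is $(\beta/L)$-admissible for $\hat\mu_n$. By Lemma \ref{cont}(a), all limit points of $h^\pm(\beta)/L$ lie between $V^-(\mu,\xi)$ and $V^+(\mu,\xi)$.

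Conversely, take a function $g$ from Lemma \ref{cont}(b), and let $f_i$ be its value at the $i$th atom. If $g\equiv1$, this defines the strategy $(P_i)$. Otherwise, $f_i\notin\{0,1\}$ implies $p_i\le n^{-\eps}$. Also $f_X=1$ for large $n$, because the last atom has $u=\Delta_X/L\to0$. Hence we have a strategy for large $n$.

The last term in \eqref{split} is at most $2(f_i-1)^2p_i^2$ if $p_i\le1/2$, because $I(z)\le(z-1)^2$. If $p_i>1/2$, then $f_i\in\{0,1\}$, and the term is at most $\Delta_i+\log2$ by \eqref{avoid}. So these terms add up to $O(\Theta_n)=o(L)$. The cost function of $g$ under $\hat\mu_n$ converges uniformly to that under $\mu$. The margin $\eps$ in Lemma \ref{cont}(b) therefore makes the strategy $\beta$-admissible for large $n$. Its reward divided by $L$ tends to $\int g\,\diff\mu$, which can be taken arbitrarily close to either of $V^\pm(\mu,\xi)$.
\end{proof}

For $\xi=0$ only $f\equiv1$ is admissible, so most leaves have depth $(1+o(1))\log\psi(n)$. In particular $H_n\ge(1-o_P(1))\log n$. Comparing with Theorem \ref{thmdust}, we see that under \eqref{logmom} the coalescent has dust if and only if $H_n/\log n$ has a limit smaller than $1$.

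\section{The limit constants}

We now solve the variational problem in the regular cases. Conditions \eqref{logmom} and \eqref{rank} remain in force.

\subsection{Power growth}

\begin{thm}\label{power}
Suppose $\log\psi(q)/\log q\to\alpha\in(1,2]$ as $q\to\infty$. Then $H^\pm_{n,k_n}/\log n\to d_\pm$ in probability, where $d_-\le\alpha\le d_+$ are the roots of
$$d\log(d/\alpha)-d+\alpha=\xi .$$
\end{thm}
\begin{proof}
There is no dust, since $\psi(q)/q\to\infty$. By \eqref{munsets}, $\mu_n\{u>v\}\to\alpha(1-v)$. For $z<v$,
$$\psi'(n^z)t_n(v)/L\le\psi'(n^z)\,n^v/\psi(n^v)=n^{(\alpha-1)(z-v)+o(1)}\to0.$$
So $\mu_n$ converges to the measure $\alpha\,\diff u$ on the diagonal $s=u$. For this measure, Jensen's inequality gives $\alpha I(\int_0^1f\,\diff u)\le\xi$ for every admissible $f$. The constant functions with $\alpha I(f)=\xi$ are admissible, since they have $C(u)=\xi u\le s$. Apply Theorem \ref{thmnodust} and Lemma \ref{cont}(c).
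\end{proof}

\noindent\textbf{Example: beta$(a,b)$-coalescents with $a<1$.} Here $\psi''(q)=\int e^{-qx}\Lambda(\diff x)$ is of order $q^{-a}$, so $\alpha=2-a$. This gives item (i) of the Introduction. For $\alpha=2$ and $\xi=1$ we recover the two constants of Devroye.

\subsection{Logarithmic growth}

Suppose that $y\mapsto\psi'(e^y)$ is unbounded and varies regularly at infinity with index $\kappa\ge0$. Then $\psi'$ varies slowly and $\psi(q)\sim q\psi'(q)$. By \eqref{munsets} and the uniform convergence theorem for regularly varying functions, for $0<z<v<1$,
$$\mu_n\{u>v\}\to1-v,\qquad\mu_n\{u>v,\ s<z\}\to\int_v^1(z/u)^\kappa\,\diff u .$$
Hence $\mu_n$ converges to the law $\mu^\kappa$ of $(U,UY^{1/\kappa})$, where $U$ and $Y$ are independent and uniform on $[0,1]$, and $Y^{1/0}=0$.

The case $\kappa=1$ can be solved in terms of the functions
$$G(\theta)=\exp\int_0^\theta\frac{1-e^{-t}}t\,\diff t,\qquad x(\theta)=1-e^{-\theta}G(\theta),\qquad\theta\in\mr.$$
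They satisfy
\begin{equation}\label{Gode}
\theta G'=G-1+x,\qquad x'=e^{-\theta}(G-G')=\theta G''.
\end{equation}
The derivative of $\log(1-x(\theta))$ is $(1-e^{-\theta})/\theta-1$. Thus $x$ maps each of $[0,\infty]$ and $[-\infty,0]$ bijectively onto $[0,1]$, with $x(0)=0$ and $x(\pm\infty)=1$. The classical relation $\int_0^\theta(1-e^{-t})t^{-1}\diff t=\log\theta+\gamma+o(1)$, as $\theta\to\infty$, and \eqref{Gode} give
$$G'(-\infty)=0,\qquad G'(0)=1,\qquad G'(\infty)=e^\gamma .$$

\begin{thm}\label{BS}
Suppose $y\mapsto\psi'(e^y)$ varies regularly with index $1$. Let $\theta_-\le0\le\theta_+$ be the solutions of $x(\theta)=\xi$. Then $H^\pm_{n,k_n}/\log n\to G'(\theta_\pm)$ in probability. In particular,
$$\frac{H_n}{\log n}\to e^\gamma .$$
\end{thm}
\begin{proof}
We have to compute $V^\pm(\mu^1,\xi)$, where $\mu^1$ has density $1/u$ on $\cal T$. Fix one of the two signs, and define $d$ on $[0,1]$ by $d(x(\theta))=G'(\theta)$, with $\theta$ of this sign. By \eqref{Gode}, $d'(x(\theta))=1/\theta$. So $d$ is continuous on $[0,1]$ and continuously differentiable on $(0,1]$, with $d'(1)=0$. It increases for the sign $+$ and decreases for the sign $-$.

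Let $f$ be admissible. Its cost function $C$ is absolutely continuous. For almost every $u$ with $C(u)\ge u$ we have $f(u,\cdot)=0$ and $C'(u)=1$. Hence $C(u)\le u$ everywhere. Put
$$r(u)=\frac1u\int_0^uf(u,s)\,\diff s,\quad F(u)=u\,d\Big(\frac{C(u)}u\Big),\quad u_0=\sup\{u:C(u)=0\}.$$
Then $\int_0^{u_0}r(u)\,\diff u=u_0=F(u_0)$, where $F(0)=0$. The function $F$ is continuous on $[0,1]$ and locally absolutely continuous on $(u_0,1]$.

Let $u>u_0$, and write $C(u)/u=x=x(\theta)$. Suppose $x<1$. For $s<xu$ we have $f=0$ and $I(f)=1$. For $s\ge xu$ we use $\theta f\le I(f)+e^\theta-1$. Averaging over $s$ and applying \eqref{Gode}, we find that for almost every such $u$
\begin{equation}\label{verif}
\theta r(u)\le C'(u)-x+(1-x)(e^\theta-1)=C'(u)-x+\theta d(x)=\theta F'(u).
\end{equation}
Thus $r\le F'$ for the sign $+$, and $r\ge F'$ for the sign $-$. The same holds when $x=1$, since then $r(u)=0$ and $F'(u)=d(1)$, which is $e^\gamma$ or $0$, respectively. Now integrate, and use $F(1)=d(C(1))$ and $C(1)\le\xi$. The result is
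$$G'(\theta_-)\le\int f\,\diff\mu^1\le G'(\theta_+).$$

To see that the bounds are sharp, let $0<\xi<1$ and let $\theta_1$ be either of $\theta_\pm$. Put
$$u=\frac{\theta\,G(\theta_1)}{\theta_1\,G(\theta)},\qquad\text{so that}\qquad\frac{\diff u}u=e^{-\theta}\,\frac{\diff\theta}\theta .$$
As $\theta$ runs from $0$ to $\theta_1$, the variable $u$ increases from $0$ to $1$. Define $f(u,s)=e^\theta$ for $s\ge ux(\theta)$, and $f(u,s)=0$ otherwise. By \eqref{Gode},
$$C'(u)=x+(1-x)I(e^\theta)=x+\theta(G-G')=\frac{\diff}{\diff u}\big(ux(\theta)\big).$$
Hence $C(u)=ux(\theta)$, and $f$ is admissible with $C(1)=\xi$. Equality holds in \eqref{verif}, so $\int f\,\diff\mu^1=G'(\theta_1)$. These functions are also $1$-admissible, which settles the case $\xi=1$ on letting $\theta_1\to\pm\infty$. For $\xi=0$ take $f\equiv1$.
\end{proof}

\noindent\textbf{Example: beta$(1,b)$-coalescents.} For these measures $\psi'(q)$ is asymptotic to a constant multiple of $\log q$, which gives item (ii) of the Introduction.

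\vskip0.3cm
\noindent\textbf{Example: intermediate constants.} The measure $\Lambda(\diff x)=(1+|\log x|)^{\kappa-1}\diff x$, with $\kappa\ge0$, has no dust and leads to $\mu^\kappa$. So $H_n/\log n\to V^+(\mu^\kappa,1)$, and by Lemma \ref{cont} this constant is continuous in $\kappa$. It equals $1$ for $\kappa=0$, when admissible functions take only the values $0$ and $1$. As $\kappa\to\infty$, the measure $\mu^\kappa$ tends to $\diff u$ on the diagonal, and the constant tends to $e$ by the argument for Theorem \ref{power}. Thus every value between $1$ and $e$ which is skipped by the beta family is attained by some lambda-coalescent.

\section{Appendix}

\paragraph{Continuity of the variational problem.}
Let $\mu_n\to\mu$ be any weakly convergent sequence of finite measures on $\cal T$, and suppose that the $u$-marginal of $\mu$ has no atoms. Let $\xi_n\to\xi$ in $[0,1]$.

\begin{lemma}\label{cont}
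\begin{itemize}
\item[\rm(a)] If $f_n$ is $\xi_n$-admissible for $\mu_n$, then every limit point of $\int f_n\diff\mu_n$ equals $\int f\diff\mu$ for some $f$ which is $\xi$-admissible for $\mu$.
\item[\rm(b)] If $f$ is $\xi$-admissible for $\mu$, then $\int f\diff\mu$ can be approximated arbitrarily well by $\int g\,\diff\mu$, where either $g\equiv1$, or $g$ has the following properties for some $v_0,\eps>0$. It is nonnegative and bounded, equals $1$ on $\{u\le v_0\}$, and is continuous on $\{u>v_0\}$. Its cost function $C_g$ under $\mu$ satisfies $C_g(1)\le\xi-\eps$, and $C_g(u)\le s-\eps$ whenever $u>v_0$ and $g(u,s)>0$. The cost functions of such a $g$ under $\mu_n$ converge uniformly to $C_g$.
\item[\rm(c)] $V^\pm(\mu_n,\xi_n)\to V^\pm(\mu,\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $z\le I(z)+e-1$, the measures $f_n\mu_n$ have bounded mass. Pass to a subsequence along which they converge to a measure $\zeta$. Let $C_n$ be the cost function of $f_n$. For a continuous $\phi$ vanishing on $\{u>v\}$, the inequality $\phi z\le I(z)+e^\phi-1$ gives
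$$\int\phi\,\diff\zeta-\int(e^\phi-1)\,\diff\mu\le\liminf_{n\to\infty}C_n(v).$$
Take the supremum over $\phi$. By the variational formula for relative entropy, $\zeta=f\mu$ for some $f$ whose cost function satisfies $C(v)\le\liminf C_n(v)$ for $0\le v\le1$. In particular $C(1)\le\xi$, and $C$ is continuous. Each point $(u,s)$ in the support of $\zeta$ is a limit of points $(u_n,s_n)$ with $C_n(u_n)\le s_n$. Hence $C(v)\le s$ for all $v<u$, and $C(u)\le s$ by continuity.

(b) Let $C$ be the cost function of $f$, and let $\eps>0$ be small. For $|\theta|\le1$ we have $\theta(z-1)\le I(z)+\theta^2$. So replacing $f$ by $1$ on a set of cost at most $3\eps$ changes $\int f\diff\mu$ by $O(\sqrt\eps)$. If $C(1)\le3\eps$, take $g\equiv1$.

Otherwise choose $v_0$ with $C(v_0)=3\eps$, and put $g=1$ on $\{u\le v_0\}$. On $\{u>v_0\}$ the function $f$ vanishes almost everywhere outside the relatively open set $O=\{u>v_0,\ s>C(u)-\eps\}$. By truncation and Lusin's theorem, we can choose $g\ge0$ on $\{u>v_0\}$ bounded, continuous and vanishing outside $O$, with
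$$\int_{\{u>v_0\}}\big(|g-f|+|I(g)-I(f)|\big)\,\diff\mu<\eps .$$
Then $C_g(u)\le C(u)-2\eps$ for $u>v_0$, which gives both margins. As $I(g)$ is bounded and $\mu$-almost everywhere continuous, the cost functions under $\mu_n$ converge pointwise to $C_g$. They are monotone and $C_g$ is continuous, so the convergence is uniform.

(c) The functions $g$ in (b) are $\xi_n$-admissible for $\mu_n$ when $n$ is large, and $\int g\,\diff\mu_n\to\int g\,\diff\mu$. Together with (a), this proves the assertion.
\end{proof}

\end{document}
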